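\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarkth}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\I{\mathbb{I}}
\def\K{\mathbb{K}}
\def\F{\mathcal{F}}
\def\Q{\mathcal{Q}}
\def\tr{\operatorname{tr}}
\def\adj{\operatorname{adj}}
\def\dv{\operatorname{div}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\case}[1]{\medskip\noindent{\it #1}\ }

\title{Invariant volumes for convex bodies rolling on a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
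\maketitle

\begin{abstract}
We determine all smooth strongly convex rigid bodies whose rolling without sliding on a plane preserves a volume form depending only on the configuration (without gravity, any smooth volume form). They fall into four families: bodies with isotropic inertia, solids of revolution, Chaplygin balls, and ellipsoids whose axes are tuned to the moments of inertia. For all other shapes and mass distributions, the first requirement for hamiltonization fails. The proof turns volume preservation into two partial differential equations for the boundary, and follows their solutions in the complex domain up to the Fresnel surface of the body.
\end{abstract}

\tableofcontents

\section{Introduction}

Hamiltonian flows preserve volume, and nonholonomic flows in general do not. An invariant volume is therefore the first thing one looks for when trying to hamiltonize a nonholonomic system. It is also a hypothesis of the Euler--Jacobi integrability theorem.

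Both behaviors occur for a convex body rolling on a plane. Solids of revolution and the Chaplygin ball preserve volume and become hamiltonian after reduction \cite{BM01,BM02}, a fact explained through gauge transformations and conserved quantities in \cite{Bal,BY,GNMo}. The rattleback has asymptotically stable rotations and preserves no volume. This paper decides the question for every smooth strongly convex body.

\medskip
\noindent{\bf Rolling bodies and invariant volumes}

After reduction by the euclidean group $E(2)$ of the plane, the dynamics takes place on $S^2\times\R^3$, with variables the vertical direction $\gamma$ and the angular velocity $\Omega$. We say that the body {\it preserves volume} if the reduced equations have an invariant volume form whose density is a smooth positive function of $\gamma$. This property does not depend on the strength of gravity. It is equivalent to the existence of an arbitrary smooth invariant volume in the absence of gravity, and to the unimodularity of the reduced nonholonomic bracket \cite{FGM}.

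Invariant volumes for solids of revolution and for the balanced ball go back to Chaplygin \cite{Ch1,Ch2}, and Yaroshchuk \cite{Yar} found one for bodies of any shape with isotropic inertia. Borisov and Mamaev organized the known cases in \cite{BM02}. In the opposite direction, an obstruction for the rattleback appears in \cite{Koz}. Nonexistence has been proved for certain inhomogeneous ellipsoids \cite{BM05}, for the unbalanced ball without axial symmetry \cite{FGM}, and for the homogeneous triaxial ellipsoid \cite{GNMa}. These results concern either an equilibrium or a shape given in advance. In the general problem the shape is an unknown function.

\medskip
\noindent{\bf Results: the classification}

Take the mass equal to $1$. Let $\I$ be the inertia tensor at the center of mass, with principal moments $\I_1,\I_2,\I_3>0$. As for any mass distribution, $\I_i\le \I_j+\I_k$.

\begin{theorem}\label{T:main}
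A convex body with smooth boundary of positive curvature preserves volume if and only if one of the following holds:
\begin{enumerate}
\item[$(i)$] $\I_1=\I_2=\I_3$, the shape being arbitrary;
\item[$(ii)$] the boundary and $\I$ are invariant under the rotations about one axis through the center of mass;
\item[$(iii)$] the boundary is a sphere centered at the center of mass;
\item[$(iv)$] in the principal axes of inertia, the boundary is an ellipsoid $\sum_j x_j^2/(\I_j+\lambda)=1$ for some constant $\lambda$.
\end{enumerate}
\end{theorem}

The content of the theorem is that the list is complete, and we claim no novelty for the sufficiency of the conditions. Without gravity, the ellipsoids $(iv)$ admit a permanent rotation about each of their points; ellipsoids with this property are studied in \cite{BizMam}.

In Section \ref{S:eq} we show that volume preservation amounts to two second order equations for the boundary, and we solve them when two moments coincide. For distinct moments we prove a local rigidity statement, Theorem \ref{T:local}. Its proof uses the complex quartic $\F$ on which the inertia tensor about the contact point degenerates; this is a Fresnel wave surface. Sections \ref{S:coord} and \ref{S:branches} show that a solution outside the list cannot meet $\F$ along a curve. Section \ref{S:closure} examines the Zariski closure of such a solution over $\F$ and reaches a contradiction. The boundary is not assumed to be algebraic or analytic. The idea of looking for obstructions at complex singularities goes back to Kovalevskaya, and it also underlies the work on polynomially integrable billiards \cite{BiMi,Glu}. Section \ref{S:ex} contains examples and consequences.

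\section{Rolling bodies: the equations for the shape}\label{S:eq}

\subsection{Preliminaries}

Place the origin at the center of mass, which is interior to the body. Let $\Sigma$ be the boundary, $x\in\Sigma$ the contact point, $n=-\gamma$ the outward normal and $h=\la x,n\ra>0$. Let $S=dn$ be the shape operator, $H=\tr S$, and $R$ the inverse of $S$ on the tangent plane. Both $S$ and $R$ are extended by zero on $n$. We write $V^\top$ for the tangential part of a vector $V$, and $\hat V=V\times\cdot\,$. The inertia tensor about the contact point and its determinant are
$$K=\I+|x|^2\,\mathrm{Id}-xx^T,\qquad \delta=\det K .$$
The reduced equations are (see \cite{BM02})
\begin{equation}\label{Eq:motion}
\dot n=n\times\Omega,\qquad \dot x=R\dot n,\qquad K\dot\Omega=K\Omega\times\Omega-x\times(\Omega\times\dot x)+\mathrm g\,n\times x .
\end{equation}
We use two quadratic forms depending on $x$, identified with symmetric operators:
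$$P(V)=\la \adj K\,V,x\times V\ra,\qquad q(V)=\la \I V,x\times V\ra=\la KV,x\times V\ra .$$
The form $P$ is traceless. From
$$\adj K=\adj\I+\la\I x,x\ra\mathrm{Id}+(\tr\I+|x|^2)xx^T-\I x\,x^T-x\,(\I x)^T$$
we get
\begin{equation}\label{Eq:P}
P(V)=\big\la \adj\I\,V-\la x,V\ra\,\I x,\ x\times V\big\ra .
\end{equation}

\subsection{The two equations}

\begin{proposition}\label{P:PDE}
The body preserves volume if and only if $\Sigma$ satisfies
\begin{align}
\tr(SP)&=0,\tag{A}\\
P(n)\,\big(H-\partial_n\log\delta\big)&=h\,q(n).\tag{B}
\end{align}
Given {\rm (A)}, equation {\rm (B)} says that the 1-form
$\alpha=\la K^{-1}(x\times n),dx\times n\ra$ is closed on $\Sigma$.
\end{proposition}

\begin{proof}
The divergence of \eqref{Eq:motion} with respect to $d\Omega$ and the area of $S^2$ is
$$-\tfrac12\,\dot\delta/\delta-\ell(\Omega),\qquad \ell(\Omega)=\tr\big(K^{-1}\hat x\,\hat\Omega\,R\,\hat n\big).$$
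Thus the body preserves volume if and only if $\ell(\Omega)=d\sigma(n\times\Omega)$ for a function $\sigma$ on $S^2$. The density is then $\sqrt\delta\,e^\sigma$. Since $\hat nR\hat n=-S/(\kappa_1\kappa_2)$, where the $\kappa_i$ are the principal curvatures, $\ell(n)=0$ is equation (A). For tangent $\Omega$ we have $\hat\Omega R\hat nV=\la\dot x\times n,V\ra\,n$, so $\ell(\Omega)=\alpha(\dot x)$. The remaining condition is therefore $d\alpha=0$.

Put $\xi=K^{-1}(x\times n)$. The condition $d\alpha=0$ reads $\dv_\Sigma\xi^\top=0$, and
$$\dv_\Sigma\xi^\top=\frac{\tr(SP)-H\,P(n)}{\delta}+\dv\xi-\partial_n\frac{P(n)}{\delta},$$
where $n$ is kept fixed in the last two terms. Differentiating $K^{-1}$ and applying the Cayley--Hamilton theorem,
$$\dv\xi=\la(\tr K^{-1}-K^{-1})x,\xi\ra=-\la\I x,x\times n\ra/\delta .$$
By \eqref{Eq:P}, $\partial_nP(n)=-\la\I x,x\times n\ra-hq(n)$. Hence
$$\delta\dv_\Sigma\xi^\top=\tr(SP)-P(n)(H-\partial_n\log\delta)+hq(n).\qedhere$$
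\end{proof}

\subsection{The four families}

If $\I_1=\I_2$ and $e$ is the third principal axis, then \eqref{Eq:P} becomes
\begin{equation}\label{Eq:axi}
P(V)=(\I_1-\I_3)\,\la\I_1e+x_3x,V\ra\,\la e\times x,V\ra .
\end{equation}

\begin{proposition}\label{P:suff}
The bodies $(i)$--$(iv)$ preserve volume.
\end{proposition}

\begin{proof}
In each case $P(n)=q(n)=0$, which gives (B). In case $(i)$, $P=0$. In case $(ii)$, \eqref{Eq:axi} shows that $P$ vanishes on both principal directions. In case $(iii)$, $S$ is scalar and the tangential trace of $P$ is $-P(n)=0$. In case $(iv)$ we have $hx=(\I+\lambda)n$ and $hR=\I+\lambda-xx^T$. So $K=hR+|x|^2-\lambda$. The normal and the principal directions are then eigenvectors of $K$, and $P$ vanishes on them. Thus (A) holds in all cases.
\end{proof}

\begin{proposition}\label{P:axi}
If $\I_1=\I_2\ne\I_3$ and {\rm (A)} holds, then the body is of type $(ii)$.
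\end{proposition}

\begin{proof}
Let $X=(\I_1e+x_3x)^\top$ and $L=\la e\times x,n\ra$. By \eqref{Eq:axi}, equation (A) is $\la SX,e\times x\ra=0$. Therefore $X(L)=\la e\times X,n\ra=x_3L$. Also, $X$ is a positive multiple of the gradient on $\Sigma$ of $x_3\exp(|x|^2/2\I_1)$. Along the forward orbit of a point with $x_3>0$, the coordinate $x_3$ is thus bounded below by a positive constant. As $L$ is bounded, it vanishes at that point. Backward orbits give the same for $x_3<0$. So $L\equiv0$, and $\Sigma$ is invariant under rotations about $e$.
\end{proof}

\begin{proposition}\label{P:zero}
If the moments are distinct, {\rm (B)} holds and $P(n)\equiv0$, then the body is of type $(iii)$ or $(iv)$.
\end{proposition}

\begin{proof}
By (B), $q(n)=0$ as well. At a point where neither $x$ nor $Kn$ is parallel to $n$, both $Kn$ and $K^{-1}n$ then lie in the plane spanned by $x$ and $n$. This plane is invariant under $K$, hence under $\I$, so it is a principal plane.

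Let $\phi=h^2-\la\I n,n\ra$. Then $dh=\la x,dn\ra$ and $d\phi=-2\la Kn,dn\ra$. We have shown that $dh=0$ or $d\phi=0$ whenever $n$ is outside the principal planes, and by continuity this holds at every point. If $h$ is constant we are in case $(iii)$. Otherwise $\phi$ is constant on a component of $\{dh\neq0\}$. At the boundary points of this component $dh=d\phi=0$, so $n$ is an eigenvector of $\I$. The boundary is therefore finite and the component is dense. Hence $h^2=\la\I n,n\ra+\lambda$, which is case $(iv)$.
\end{proof}

Theorem \ref{T:main} now follows from the next statement, which we prove in Sections \ref{S:coord}--\ref{S:closure}.

\begin{theorem}\label{T:local}
If the moments are distinct, then $P(n)\equiv0$ on every smooth piece of surface in $\R^3$ with $S>0$ that satisfies {\rm (A)} and {\rm (B)}.
\end{theorem}

\section{The Fresnel surface and adapted coordinates}\label{S:coord}

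From now on the moments are distinct. We work in $\C^3$, with $\la\cdot,\cdot\ra$ and $|V|^2=\la V,V\ra$ extended bilinearly.

\begin{definition}
A connected holomorphic surface in $\C^3$, with normal $N$, is {\it exceptional} if none of $|N|^2$, $\delta$, $P(N)$, $\la x,N\ra$ vanishes identically on it, and {\rm (A)} and {\rm (B)} hold.
\end{definition}

If $N$ is the gradient of a defining function and $W$ is its Hessian, then (A) and (B) are equivalent to
\begin{align}
P(N)\,\la WN,N\ra&=2|N|^2\la WN,PN\ra-|N|^4\tr(WP),\label{Eq:A'}\\
P(N)\,(\tr W-\partial_N\log\delta)&=\la x,N\ra\,q(N)+2\la WN,PN\ra-|N|^2\tr(WP).\label{Eq:B'}
\end{align}

Let $\F=\{\delta=0\}$. At a point of $\F$ where $K$ has rank two, write $\adj K=\mathbf k\mathbf k^T$ and $\mathbf l=\mathbf k\times x$. Then
\begin{equation}\label{Eq:PF}
P(V)=\la\mathbf k,V\ra\la\mathbf l,V\ra,\qquad \nabla\delta=2\,\mathbf l\times\mathbf k,\qquad P\,\nabla\delta=0 .
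\end{equation}
The curves of $\F$ tangent to $\mathbf l$ have $|x|^2$ constant, and we call them {\it spherical}. Those tangent to $\mathbf k$ have $\la\I x,x\ra$ constant, and we call them {\it ellipsoidal}.

\subsection{Two orthogonal coordinate systems}

We denote both systems by $(u,v,z)$ and distinguish them by an index $\epsilon\in\{0,1\}$. In both we set
$$E=u-z,\qquad F=v-z,\qquad A=|\nabla u|^2/|\nabla z|^2,\qquad C=|\nabla v|^2/|\nabla z|^2 .$$

\noindent{\bf Conical coordinates} ($\epsilon=0$). Here $z=-1/|x|^2$, and $u,v$ are the eigenvalues of the quadratic form $\I^{-1}$ restricted to $x^\perp$. With $\chi(t)=\det(t-\I^{-1})$,
$$\delta=\det\I\,\frac{EF}{z^2},\qquad A=\frac{\chi(u)}{z^2(v-u)},\qquad C=\frac{\chi(v)}{z^2(u-v)} .$$

\noindent{\bf Elliptic coordinates} ($\epsilon=1$). Here $v,u,-z$ are the eigenvalues $\mu_1,\mu_2,\mu_3$ of $J+xx^T$, where $J=\frac12\tr\I-\I$. With $\chi_J(t)=\det(t-J)$,
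$$\delta=EF(u+v),\qquad A=-\frac{\chi_J(u)(v+z)}{\chi_J(-z)(v-u)},\qquad C=\frac{\chi_J(v)(u+z)}{\chi_J(-z)(v-u)} .$$

In both systems we label the eigenvalues so that $\F=\{E=0\}$ locally. The curves $u=z=\text{const}$ are the spherical curves if $\epsilon=0$ and the ellipsoidal curves if $\epsilon=1$. Define $f$ by
$$\frac1f=\frac1F-\frac{\epsilon}{u+v}.$$
Then, in both systems,
\begin{equation}\label{Eq:fA}
f\,\partial_vA=-A\qquad\text{on }\F .
\end{equation}

\subsection{The equations in coordinates}

Consider a surface $u=u(z,v)$. Subscripts $z$ and $v$ denote derivatives along it. Put
$$w=u_z,\qquad b=-u_v/w,\qquad Y=A/w,\qquad G=A/w^2,\qquad \nu=1+G+Cb^2,$$
$$\Pi=\frac{b(1-w)}{E}+\frac{1-b}{F}-\epsilon\,\frac{1-bw}{u+v},\qquad
\Lambda=\frac\Pi\nu+\frac{bw}{E}+\epsilon\,\frac{1-bw}{u+v},\qquad \pi=f\,\Pi .$$
In conical coordinates, put also
$$\mathcal R=-\frac2z,\qquad \Q=Y+\frac uz+b\Big(M-\frac{vw}{z}-Cbw\Big),\qquad M=\frac{u(u-v)-\chi'(u)}{z^2}-2A,$$
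and in elliptic coordinates
$$\mathcal R=\frac{Y-1}{u+z}-\frac1{v+z}-\frac{2Y}{u+v},\qquad \Q=(1+Y+Cb)\,\frac{u+z-(v+z)bw+(v-u)b}{u+v}.$$

\begin{lemma}\label{L:coord}
On an exceptional surface,
\begin{gather}
\omega:=\Lambda\,dv+\frac{Cb\,\Pi}{\nu}\,dz\quad\text{is closed},\tag{I}\\
\frac{\nu_z}{\nu}-\frac{Y}{v-u}-\frac2F+\mathcal R+\mathcal T=\frac1E\Big(2(1+Y)-\frac{\Q}{F\Pi}\Big).\tag{II}
\end{gather}
Here, with $\varrho=1/(|\nabla u||\nabla v|)$,
$$\mathcal T=C\Big(2b_v-\frac{b\,\nu_v}{\nu}\Big)+Cb\Big(\partial_v\log(\varrho^2C^2)-\frac2F-\frac{2\epsilon}{u+v}\Big)-b^2w\,\partial_uC .$$
\end{lemma}

\begin{proof}
Let $a=1/w$, and normalize the normal so that $\partial_N=2(Y\partial_u+Cb\,\partial_v-\partial_z)$.

Suppose first that $\epsilon=0$, and let $s=|x|^2$. In the orthonormal coordinate frame, $\I^{-1}$ has diagonal $(u,v,\tr\I^{-1}-u-v)$. Its entries in positions $12,13,23$ are $0,\beta_1,\beta_2$, where $s^2\beta_1^2=A$ and $s^2\beta_2^2=C$. In this frame $N$ is parallel to $(s\beta_1a,s\beta_2b,1)$, and
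$$P(V)=|x|\det\I\,\big((v-u)V_1V_2+sE\beta_2V_1V_3-sF\beta_1V_2V_3\big).$$
For $V\perp x$ we have $K^{-1}V=\I^{-1}(V_1/sE,\,V_2/sF,\,0)$. Substitution in $\alpha$ gives
\begin{equation}\label{Eq:alpha0}
2\nu\alpha=\nu\,\frac{ds}{s}+Cb^2\frac{dE}{E}+G\,\frac{dF}{F}-\frac{b(1+Y)}{E}\,dv-\frac{a(1+Cb)}{F}\,du .
\end{equation}

Suppose now that $\epsilon=1$. If $x_i$ are the components of $x$ in the eigenframe of $K$, then $\nabla\mu_i$ is $2x_i$ times the $i$-th unit vector, and $N$ is parallel to $(x_1b,x_2a,x_3)$. The eigenvalues of $K$ are $E,F,u+v$. Moreover $P(V)=\sum_{cyc}(\mu_3^2-\mu_2^2)x_1V_2V_3$ and $q(V)=\sum_{cyc}(\mu_2-\mu_3)x_1V_2V_3$. This time
$$2\nu\alpha=\frac{(1-a)(du+Ydz)}{E}+\frac{(1-b)(dv+Cb\,dz)}{F}+\frac{(a-b)(Ydv-Cb\,du)}{u+v}.$$

Inserting $du=w(dz-b\,dv)$, we find $2\alpha=d\log(sF)-\omega$ for $\epsilon=0$, and $2\alpha=d\log E+\omega$ for $\epsilon=1$. This proves (I). The same frames give, in both systems,
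\begin{equation}\label{Eq:ratio}
\frac{\la x,N\ra\,q(N)}{P(N)}=-\frac{\Q}{EF\Pi}.
\end{equation}
Finally, $H=\dv n$ reads
$$|N|H=\frac{2\sqrt\nu}{\varrho}\Big(\partial_u\frac{\varrho Y}{\sqrt\nu}+\partial_v\frac{\varrho Cb}{\sqrt\nu}-\partial_z\frac{\varrho}{\sqrt\nu}\Big),$$
where $w,b$ are extended independently of $u$. The terms of this expression that do not involve $C$ explicitly add up to $\nu_z/\nu-\partial_z\log\varrho^2+Y\partial_u\log(\varrho^2A)$. Subtracting $\partial_N\log\delta$ and using \eqref{Eq:ratio} turns (B) into (II).
\end{proof}

\section{Exceptional surfaces near the Fresnel surface}\label{S:branches}

A {\it branch} is a meromorphic map from a bidisc to $\C^3$ that parametrizes an exceptional surface off the central disc $\{t=0\}$, where $t$ is one of the two coordinates. Near a general point of the central disc, every quantity above is a convergent Puiseux series in a transversal variable, with coefficients depending holomorphically on the other variable. Such series can be differentiated term by term. We write $\phi\approx\psi$ if $\phi/\psi\to1$, and $\phi\asymp\psi$ if the two have the same order. Conditions such as $A\ne0$ on the central disc mean ``not identically zero''.

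\begin{proposition}\label{P:branches}
There is no branch on whose central disc $v$ is finite and nonconstant and one of the following holds:
\begin{enumerate}
\item[$(a)$] in conical coordinates, $u=z$ is nonconstant;
\item[$(b)$] $u=z=z_0$ is a nonzero constant, either in conical coordinates, or in elliptic coordinates with $\chi_J(\pm z_0)\neq0$;
\item[$(c)$] the surface is algebraic and, in conical coordinates, $E/z\to0$ and $z\to0$ or $z\to\infty$.
\end{enumerate}
\end{proposition}

\subsection{Curves transversal to both families: proof of $(a)$}

The central disc is mapped to a curve $\Gamma=\{u=z=z_0(v)\}$ with $z_0'\neq0$. Let $\tau=z-z_0(v)$.

\case{Case 1: $u\ne v$ on $\Gamma$ and $\tau=O(E)$.}
The surface has a defining function $\tau-\varphi_1(v)E-\varphi_2(v)E^\gamma-\cdots$ with $\gamma>1$. On $\Gamma$, $P(N)$ is a nonzero multiple of $Fz_0'$. Since $W=o(1/E)$, equation \eqref{Eq:B'} forces $\la N,\nabla E\ra=0$ on $\Gamma$. It follows that $|\nabla E|^2\ne0$, that is $1+A\ne0$, and that $w=-A$ and $b=z_0'(1+A)/A$ on $\Gamma$.

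If $\gamma<2$ and $\varphi_2\ne0$, then $\tr W-\partial_N\log\delta\approx\gamma(2-\gamma)\varphi_2|\nabla E|^2E^{\gamma-2}$. By \eqref{Eq:PF} the right side of \eqref{Eq:B'} stays bounded, which is impossible. So $W$ is continuous up to $\Gamma$.

Let $e_3=\nabla\delta/|\nabla\delta|$, which is tangent to the surface along $\Gamma$. By l'H\^opital's rule,
$$\partial_N\log\delta\to\la We_3,e_3\ra+\partial_N\log|\nabla\delta| .$$
On $\Gamma$, $P$ is a traceless operator of the plane $T\F$, which contains $N$. The Cayley--Hamilton identity in that plane gives $2\la WN,PN\ra-|N|^2\tr(WP)=P(N)\tr(W|_{T\F})$. So \eqref{Eq:B'} reduces to
\begin{equation}\label{Eq:K}
\partial_N\log|\nabla\delta|+\frac{\la x,N\ra q(N)}{P(N)}=0 .
\end{equation}
On $\F$, $|\nabla\delta|^2$ is a constant multiple of $F^2(1+A)/u$. By \eqref{Eq:ratio}, for $N\perp\nabla\delta$ equation \eqref{Eq:K} is
$$(Cb\,\partial_v-\partial_u)\log\frac{F^2(1+A)}{u}=\frac{M+Av/u+ACb}{F(1+A)},$$
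where $z$ is replaced by $u$ before differentiating. This simplifies to
\begin{equation}\label{Eq:K2}
Cb=-(1+A)\,v/u .
\end{equation}

If $\nu\ne0$ on $\Gamma$, then by \eqref{Eq:alpha0} the closed form $2\alpha$ has a simple pole along $\Gamma$ with residue $Cb^2/\nu$, and this residue must be constant. So $Cb^2/(1+G)$ is a nonzero constant. The same is true if $\nu=0$ on $\Gamma$. With \eqref{Eq:K2}, we obtain along $\Gamma$
$$\frac{u\,du}{\chi(u)}=\frac{v\,dv}{\chi(v)},\qquad \frac{\chi(u)\,v^2}{\chi(v)\,u^2}\,(1+A)=c\ne0 .$$
The second relation shows that $\Gamma$ is algebraic. Consider a place of $\Gamma$ where $v=0$, and recall that $\chi(0)\ne0$.
\begin{itemize}
\item If $u$ has a finite nonzero limit, the second relation gives $c=0$.
\item If $u\to0$, the first gives $u^2\approx v^2$, and the second gives $c=\infty$.
\item If $u\to\infty$, then $1+A=O(1/u)$, and again $c=0$.
\end{itemize}
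Each of these is a contradiction.

\case{Case 2: $u\neq v$ on $\Gamma$ and $E\asymp\tau^j$ with $j>1$.}
Here $w\to1$, $b\to0$ and $bw/E\approx jz_0'/\tau$. Write (I) in the variables $(\tau,v)$. The coefficient of $d\tau$ is $o(\Pi/\nu)$, so the poles in the coefficient of $dv$ must cancel:
\begin{equation}\label{Eq:cancel}
\Pi/\nu\approx-jz_0'/\tau .
\end{equation}
With $\kappa=-Fz_0'E/\tau^2$ we have $F\Pi=1+j^2\kappa+o(1+|\kappa|)$. If $1+A\ne0$ on $\Gamma$, then $\Pi/\nu=o(1/\tau)$, which contradicts \eqref{Eq:cancel}. If $1+A=0$ on $\Gamma$, then \eqref{Eq:fA} gives
$$\nu=-\frac{\tau}{Fz_0'}\big(1+2j\kappa+o(1+|\kappa|)\big).$$
For $j>2$, $j<2$ and $j=2$, the quotient $(1+j^2\kappa)/(1+2j\kappa)$ tends to $1$, $j/2$ and $1$ respectively. It never tends to $j$. The only exception to this computation is $j=2$ with $\kappa\to-1/4$.

In that case we compare with an exact surface. Along $\Gamma$ the vector $\mathbf k$ is isotropic and normal to $\F$. The lines $x+t\mathbf k$, $x\in\Gamma$, sweep out a developable with normal $\mathbf k$, and $K(x+t\mathbf k)\mathbf k=t\la x,\mathbf k\ra\mathbf k$. So $\nu=\Pi=0$ on this developable, and its function $E^*$ satisfies $E^*\approx\tau^2/(4Fz_0')$. Let $\varphi=E-E^*\asymp\tau^k$, $k>2$. Then $F\Pi\approx-(k-1)\varphi/E$ and $\nu\approx2k\varphi/\tau$. Hence $\Pi/\nu\approx-2(k-1)z_0'/(k\tau)$, which contradicts \eqref{Eq:cancel}.

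\case{Case 3: $u=v$ on $\Gamma$.}
Since $\la x,N\ra\not\equiv0$, we can use $\eta=(u-v)/2$ and $y=(u+v)/2$ as variables on the surface. Let $a=1/w$, so that $dz=a\,du+b\,dv$. Let $E\asymp\eta^j$ and $F\asymp\eta^k$. Then
$$b\approx\frac{jE}{2\eta},\qquad a\approx-\frac{kF}{2\eta},\qquad a+b\to1,\qquad C\asymp\frac1\eta,\qquad \nu=1+C(b^2-a^2)+O(a^2).$$
Because $E-F=2\eta$, either $j=k<1$ or, after exchanging $u$ and $v$ if necessary, $k=1\le j$. In both situations $\Pi\approx(jk-j-k)/(2a\eta)$, and
$$\omega(\partial_y)=\frac1{2a\eta}\Big((jk-j-k+o(1))\,\frac{1+Cb(a+b)}{\nu}+j+o(1)\Big).$$

If $j=k<1$, then $\nu\approx2Cb$ and the bracket tends to $j^2/2$. So $\omega(\partial_y)\asymp\eta^{-j}$, while $\omega(\partial_\eta)=O(1/\eta)$.

If $k=1$, then $a\to a_0\neq0$. The bracket tends to $j$ when $j>1$. When $j=1$ it tends to $a_0/(2a_0-1)$, and it is unbounded if $a_0=1/2$. In these cases $\omega(\partial_\eta)=O(\omega(\partial_y))$.

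Thus $\omega(\partial_y)$ is always unbounded, and $\omega(\partial_\eta)=o(\omega(\partial_y)/\eta)$. This contradicts (I) and proves $(a)$.

\subsection{Spherical and ellipsoidal curves: proof of $(b)$}

Let $\Gamma=\{u=z=z_0\}$, and put $Z=z-z_0$, $U=u-z_0$ and $y=v-z_0$. Neither $Z$ nor $U$ vanishes identically, since $P(N)=0$ on coordinate surfaces. Write
$$U\approx\psi(v)Z^j,\quad j>0,\qquad\lambda=f\psi'/\psi\ \text{ on }\Gamma .$$
We have $b=O(Z)$, $bw=O(U)$ and $\Pi=O(1)$, and $\pi=1+fb(1-w)/E+o(1)$. Equations (I) and (II) give
\begin{gather}
\Lambda_z=O(Z/\nu),\label{Eq:I'}\\
\frac{\nu_z}{\nu}+O(1+|Y|)=\frac1E\Big((1+Y)\Big(2-\frac1\pi\Big)+\frac{o(1+|Y|)}{\pi}\Big).\label{Eq:II'}
\end{gather}
On $\Gamma$, either $A$ is nonconstant, or $A=0$. The latter happens only for $\epsilon=0$ and $\chi(z_0)=0$. When $\epsilon=0$ we rescale $x$ and $\I$ so that $z_0=-1$.

\case{Case 1: $j<1$.}
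Here $E\approx U$, $Y\to0$, $\nu_z=o(1/U)$ and $\pi\to1+\lambda$. So \eqref{Eq:II'} gives $\lambda=-1/2$. In the identity
$$\Lambda=\frac bE+\frac{1-b}{F}+\Pi\Big(\frac1\nu-1\Big),$$
the first term is then $\asymp Z^{1-j}$. The others add up to $1/y+O(Z)+O(Z^{2-2j})$. This contradicts \eqref{Eq:I'}.

\case{Case 2: $j>1$ and $A\neq0$ on $\Gamma$.}
Here $E\approx-Z$, $Y\to\infty$ and $\pi\to1+\lambda/j$. So \eqref{Eq:II'} gives $\lambda=-j/2$. The leading term of $\Lambda$ that depends on $Z$ is then $bw/E\asymp Z^{j-1}$. This contradicts \eqref{Eq:I'}.

\case{Case 3: $j=1$.}
Now $w\to\psi$. We first remove three special values of $\psi$.

If $\psi=1$, then $E=o(Z)$, $b=O(E)$ and $\pi\to1$. The right side of \eqref{Eq:II'} is $\approx(1+A)/E$ and the left side is $o(1/E)$, which is impossible. So $\psi\ne1$, and $\pi\to1+\lambda$.

If $\psi=-A$, there is an exact surface $U^*\approx\psi Z$ through $\Gamma$ on which $\Pi=\Q=0$. For $\epsilon=0$ it is the quadric $\la(\I+1)^{-1}x,x\ra=1$, whose normal is an eigenvector of $K$. For $\epsilon=1$ it is the cone over $\Gamma$ with vertex $0$. Let $\varphi=U-U^*=o(Z)$. Then $\Q\asymp\varphi/Z$ and $\Pi=O(\varphi/Z)$. So the right side of (II) is at least of order $1/Z$, while the left side is $o(1/Z)$. This is impossible.

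If $\psi^2=-A$, then $\pi\to1/2$ by \eqref{Eq:fA}, and $\nu\to0$. So $\Lambda\approx\Pi/\nu$ is unbounded, contradicting \eqref{Eq:I'}.

For any other $\psi$, \eqref{Eq:II'} gives $\lambda=-1/2$. By \eqref{Eq:fA}, the value $G_0$ of $G$ on $\Gamma$ is then a constant different from $-1$, whereas $\psi$ is nonconstant. Expand
$$w=\psi(1+\mu Z^\gamma+\cdots),\qquad 2\pi=1+\pi_1Z^\gamma+\cdots,\qquad G=G_0+G_1Z^\gamma+\cdots,$$
with $0<\gamma\le1$. Up to a function of $v$ and terms $O(Z)$, we have $f\Lambda=\pi/\nu+(\pi-1)w/(1-w)$. For $\gamma<1$ we have $G_1=-2G_0\mu$, and (I) and (II) become
\begin{equation}\label{Eq:lin}
\frac{1+G_0\psi}{1-\psi}\,\pi_1=\frac{G_1}{1+G_0}+\frac{(1+G_0)\psi\mu}{(1-\psi)^2},\qquad
\frac{1+G_0\psi}{1-\psi}\,\pi_1=-\frac{\gamma\,G_1}{2(1+G_0)} .
\end{equation}
The determinant of this system in $(\mu,\pi_1)$ is a nonzero multiple of
$$(2+\gamma)G_0(1-\psi)^2-(1+G_0)^2\psi\neq0 .$$
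So $\mu=0$, and we may take $\gamma=1$. For $\gamma=1$ the same system acquires inhomogeneous terms that are rational in $v$ and $\psi$. Hence $\mu$ and $\pi_1$ are algebraic functions of $v$. The definition of $\pi$ gives a third relation, involving $\mu'$. We test the three relations at two ends of $\Gamma$.

\smallskip
{\it The end $y\to0$, when $A\ne0$ on $\Gamma$.} Here $\psi\asymp y^{-1/2}$. Put $\xi=U/y$, $\bar\mu=y\mu/\psi$ and $\bar\pi=y\pi_1/\psi$. In both coordinate systems $A\approx-C$ has a simple pole at $v=u$. To first order in $\xi$, keeping the leading part of each coefficient as $y\to0$,
$$G=G_0\big(1+(1-2\bar\mu)\xi\big),\qquad bw=\frac\xi2,\qquad \frac{f\Q}{F}=Y(1-\xi),\qquad \pi=1+\frac{yU_v}{U}.$$
So (I), and (II) divided by $Y/y$, tend to
$$\bar\pi+\frac{1-2\bar\mu}{1+G_0}=0,\qquad \frac{1-2\bar\mu}{1+G_0}-1=2\bar\pi+2 .$$
Therefore $\bar\pi\to-1$ and $\bar\mu\to-G_0/2$. Since $U=\psi Z(1+\bar\mu\xi/2)$ and $y\,\xi_v=-3\xi/2$, the formula for $\pi$ gives $\bar\pi\approx-3\bar\mu/2$. We conclude that
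\begin{equation}\label{Eq:43}
G_0=-4/3 .
\end{equation}
In elliptic coordinates, exchanging the labels of $\mu_2$ and $\mu_3$ replaces $G$ by $1/G$. So \eqref{Eq:43} also gives $1/G_0=-4/3$, which excludes $\epsilon=1$.

\smallskip
{\it The end $y\to\infty$, when $\epsilon=0$.} Here $\psi\asymp y^{-1/2}$ tends to $0$. Keeping the leading part of each coefficient, $b=Z/(2y)$, $\mathcal R=2$, $\Q=1+Y+\frac32Z$ and $G_1=2G_0(1-\mu)$. Equations (I), (II) and the definition of $\pi$ become
$$\pi_1=\frac{G_1}{1+G_0}+(1+G_0)\psi\mu,\qquad \pi_1=\frac12-\frac{G_1}{2(1+G_0)},\qquad \pi_1=\frac\mu2+y\mu' .$$
If $G_0\ne0$, the first two show that $\mu$ is bounded, $\pi_1\to1/3$ and $G_1\to(1+G_0)/3$. The third gives $\mu\to2/3$. Hence $G_0=1$, contradicting \eqref{Eq:43}. If $G_0=0$, the first two give $\pi_1\to1/2$ and $\mu\approx1/(2\psi)$, and the third makes $\pi_1$ unbounded. This excludes $\epsilon=0$.

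\case{Case 4: $j>1$ and $A=0$ on $\Gamma$.}
Now $\epsilon=0$ and, say, $z_0=-1$ is the root $1/\I_3$ of $\chi$ after rescaling. The number
$$\beta=\chi'(-1)=(1-\I_3/\I_1)(1-\I_3/\I_2)$$
is unaffected by the rescaling. It is nonzero, and $|\beta|\le1$ by the triangle inequalities for the moments. We have $A\approx\beta U/y$, $G\asymp Z^{2-j}$, $Y=O(Z)$, $\Q=1+O(Z)$ and $\pi\to1+\lambda/j$.

If $j>2$, then \eqref{Eq:II'} shows that $\pi\not\to0$. So $\Lambda\approx\Pi/\nu\asymp Z^{j-2}$, contradicting \eqref{Eq:I'}.

If $j<2$, then (II) gives $\lambda=-j/2$ and $2\pi=1-\frac12(2-j)G+o(G)$. So
$$y\Lambda=\tfrac12-\tfrac14(4-j)G-\tfrac12w+o(|G|+|w|).$$
By \eqref{Eq:I'} the terms in $G$ and $w$ must cancel. This forces $j=3/2$ and $y\psi^2$ constant. But $\lambda=-3/4$, a contradiction.

If $j=2$, then $G\to G_0=\beta/(4y\psi)$. The value $G_0=-1$ makes $\Lambda$ unbounded, as in Case 3. So $\lambda=-1$ by \eqref{Eq:II'}, and $G_0$ is constant. Expand $G$ and $\pi$ as before. For $\gamma<1$, (I) and (II) give $\pi_1=G_1/(1+G_0)=-\gamma G_1/(2(1+G_0))$, so $G_1=0$. Thus we may take $\gamma=1$. Then $(\sqrt U)_z$ is proportional to $y^{-1/2}(1+\mu Z+\cdots)$ with $\mu=1-G_1/(2G_0)$. Equations (I), (II) and the definition of $\pi$ are exactly
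$$\pi_1=\frac{G_1}{1+G_0}-\frac1y+\frac{(1+G_0)\beta}{2G_0\,y},\qquad
\pi_1=\frac12-\frac{G_1}{2(1+G_0)}+\frac{2-\beta}{2y},$$
$$\pi_1=\frac{\beta}{4G_0\,y}+\frac\mu2+y\mu' .$$
The first two show that $G_1$ and $\pi_1$ are affine in $1/y$. The constant terms give $G_0=1$, as in Case 3. Then
$$G_1=\frac23+\frac{8-6\beta}{3y},\qquad \pi_1=\frac13+\frac1{3y},$$
whereas the third equation gives $\pi_1=\frac13+\frac{8-3\beta}{12y}$. So $\beta=4/3$, contradicting $|\beta|\le1$. This proves $(b)$.

\subsection{The two remaining ends: proof of $(c)$}

Let $z\to0$. Then $A\asymp C\asymp z^{-2}$, $w\to1$, $b=O(E)$, $\pi\to1$ and $\Q\approx A$. The right side of (II) is $\approx A/E$, while the left side is $O(z^{-2})$. This is impossible.

Let $z\to\infty$, and write $E\approx E_0(v)z^\theta$ with $\theta<1$. Put $y=v-\tr\I^{-1}$. We have $C=O(z^{-3})$ and $M-vw/z=O((1+|E|)/z^2)$. Up to terms $o(1+|E|)$,
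$$-z\nu=2(1-\theta)E+y,\qquad -z(1+Y)=(2-\theta)E+y,\qquad -z\Q=(1-\theta)E+y .$$
Also $\pi=1-(1-\theta+o(1))b$. Equation (I) gives $\Lambda_z=O(z^{-3}b\,\Pi/\nu)$. Equation (II) becomes
\begin{equation}\label{Eq:inf}
\frac{z\nu_z}{\nu}-1+o(1)=\frac zE\Big(2(1+Y)-\frac\Q\pi\Big).
\end{equation}

If $\theta<0$, then $\pi\to1$ and the right side of \eqref{Eq:inf} is unbounded, which is impossible.

If $\theta>0$, then \eqref{Eq:inf} gives $\pi\to(1-\theta)/(2-\theta)$, and so $b\to1/((1-\theta)(2-\theta))$. Then
$$\Lambda\approx\frac{3-\theta}{2(1-\theta)(2-\theta)E}\asymp z^{-\theta},$$
which contradicts (I).

So $\theta=0$ and $\pi\to1+E_0'$. If $2E_0+y=0$, then $\Lambda$ is unbounded, contradicting (I). Otherwise $z\nu_z/\nu\to-1$. Suppose that $E_0+y=0$. The quadric $\la\I^{-1}x,x\ra=1$ has $E=-y$ and $\Pi=\Q=0$. With $\varphi=E+y$ we get $z\Q\asymp\varphi$ and $\pi=O(\varphi)$. But \eqref{Eq:inf} requires $z\Q/\pi\to0$, a contradiction. In the remaining case \eqref{Eq:inf} gives $\pi\to1/2$, so $2E_0+y$ is a constant $c\neq0$. Expand
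$$E=E_0+E_1z^{-\gamma}+\cdots,\qquad -z\nu=c\,(1+mz^{-\gamma}+\cdots),\qquad 0<\gamma\le1 .$$
The coefficients are algebraic functions of $v$, and we let $v\to\infty$.

For $\gamma<1$ we have $cm=2(1+\gamma)E_1$. The coefficient of $z^{-\gamma}$ in $\Lambda$ is $-m/(2c)+O(E_1/v)$, and it must vanish. So $E_1=0$, and we may take $\gamma=1$.

For $\gamma=1$, the coefficients of $1/z$ in $\Lambda$ and in $z\cdot$(II) can be computed, up to errors $O(1+|m/v|)$, by taking $\chi(t)=t^3$ and setting $\nu=0$ wherever it is not a denominator. With $\xi=v/z$, the condition $\nu=0$ gives $E/z=-\frac12\xi-\frac3{16}\xi^2$. Then
$$1+Y=-\tfrac3{16}\xi^2,\quad b=\tfrac12+\tfrac38\xi,\quad \pi=\tfrac12\big(1-\tfrac98\xi\big),\quad \Q=\tfrac Ez\big(1-\tfrac98\xi\big),\quad F=-z(1-\xi).$$
Equation (I) says that $\pi/(F\nu)$ has no term in $1/z$ to this accuracy, so $m\approx-v/8$. Equation (II), multiplied by $z$, reads
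$$-2+\tfrac12\xi-m/z=-2+\tfrac34\xi,$$
so $m\approx-v/4$. This contradiction completes the proof of Proposition \ref{P:branches}.

\section{The Zariski closure: proof of Theorem \ref{T:local}}\label{S:closure}

Suppose that $\Sigma$ is a connected piece of surface with $S>0$ and $P(n)\ne0$ that satisfies (A) and (B). Equation (B) prescribes the mean curvature as an analytic function of $(x,n)$. Smooth solutions of analytic elliptic equations are analytic \cite{Mor}, so $\Sigma$ is analytic, and its complexification is exceptional.

\subsection{The associated foliation}

The restriction $P_T$ of $P$ to the tangent plane is not scalar, since otherwise $\tr(SP)=-HP(n)/2\neq0$. Being real, it has no isotropic null vector. Equations (A) and (B) therefore confine $S$ to a line $S_0(x,n)+tS_1(x,n)$, where $S_1$ is traceless and invertible. The Codazzi equation expresses $dt$ rationally in $(x,n,t)$. Hence the field $\K$ generated by the components of $x,n,S$ on $\Sigma$ is closed under differentiation along $\Sigma$.

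We replace $\K$ by finite extensions when convenient. It is the function field of a smooth variety carrying a foliation of rank two, whose general leaves are mapped by $x$ to exceptional surfaces. If a prime divisor is not invariant under the foliation, the leaves cross it transversally at its general point and define branches.

Let $d\in\{2,3,4,5\}$ be the transcendence degree of $\C(x,n)$. If $d\ge3$, the components of $x$ are algebraically independent. If $d\le4$, then $S$ is algebraic over $\C(x,n)$. Indeed, differentiating a minimal relation between $x$ and $n$ determines $S$ on a nonzero tangent vector, and this determines $t$.

\begin{lemma}
We have $d\neq2$.
\end{lemma}

\begin{proof}
Suppose that $d=2$, so $\Sigma$ is algebraic. Use conical coordinates; $u$ and $v$ are independent on $\Sigma$. If $E/z$ and $v$ are algebraically independent, then some prime divisor of some smooth model has $E/z=0$ and $v$ nonconstant. It defines a branch of type $(a)$, $(b)$ or $(c)$, contradicting Proposition \ref{P:branches}. The same applies with $u$ and $v$ exchanged. So $uv/z$ is a function of $v$ alone and also of $u$ alone, and hence it is constant. This means that $\la\I x,x\ra$ is constant. But then $N=\I x$, and $P(N)=0$ by \eqref{Eq:P}.
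\end{proof}

For $d\ge3$, the Zariski closure of the set of tangent elements $(x,[N])$ in $\C^3\times\mathbb P^2$ projects onto $\C^3$. It contains a prime divisor $D$ dominating a component of $\F$, whose general fiber has dimension $d-3$. We work near a general point of $D$. There, functions algebraic over $\C(x,n)$ are Puiseux series in $\delta$ with coefficients holomorphic on $D$. By parts $(a)$ and $(b)$ of Proposition \ref{P:branches},
\begin{equation}\label{Eq:nocross}
\text{the leaves cannot cross $D$ along curves on which $x$ is nonconstant.}
\end{equation}

\begin{lemma}
We have $d\ne3$.
\end{lemma}

\begin{proof}
If $d=3$, then $D\to\F$ is generically finite, so $D$ is invariant by \eqref{Eq:nocross}. Thus $E_z$, $E_v$ and their derivatives along the leaves are $O(E)$. The left side of (II) is then bounded, while the right side is $\approx(1+A)/E$. This is impossible.
\end{proof}

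\subsection{The Codazzi equations near $\F$}

From now on $d\ge4$. Choose a holomorphic orthonormal frame $e_1,e_2,e_3$ near a general point of $\F$, with $e_3=\nabla\delta/|\nabla\delta|$ and with $e_1,e_2$ parallel on $\F$ to $\mathbf k,\mathbf l$ in either order. Put $\zeta=\delta/|\nabla\delta|$ and $n_i=\la n,e_i\ra$. Equation (B) reads
\begin{equation}\label{Eq:H}
H=n_3/\zeta+r,\qquad r=h\,q(n)/P(n).
\end{equation}

We need one fact about $r$. Take the coordinate system in which $\nabla v\parallel e_2$. By the formula for $\Q$ with $E=b=0$, the cubic $\la x,N\ra q(N)$ vanishes in the plane $e_2^\perp$ exactly in the directions $e_1$, $\nabla u$ and $\nabla z$. The vector $e_3\parallel\nabla u-\nabla z$ is not one of them. Since $A\ne1$, the reflection $n_3\mapsto-n_3$ does not exchange $\nabla u$ and $\nabla z$. Hence, at a general point of $\F$,
\begin{equation}\label{Eq:Z}
\text{if $n_3\ne0$, then $hq(n)\neq0$ for at least one of the vectors $n=(n_1,0,\pm n_3)$.}
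\end{equation}

Near $\{\zeta=0,\ n_3\ne0\}$, \eqref{Eq:PF} shows that $P_T$ is proportional to the symmetric product of two tangent vectors $X_i=e_i-n_in+O(\zeta)$, $i=1,2$, that depend holomorphically on $(x,n)$. Equation (A) says that $\la SX_1,X_2\ra=0$. Put $\sigma_i=\la SX_i,X_i\ra$. Then
$$H=g_1\sigma_1+g_2\sigma_2,\qquad g_1=\frac{|X_2|^2}{n_3^2+O(\zeta)},\qquad g_2=\frac{|X_1|^2}{n_3^2+O(\zeta)} .$$
Using $\nabla_VX_i=-n_iSV+O(\zeta)SV+O(V)$, we obtain
\begin{gather}
X_1\zeta=-n_1n_3+O(\zeta),\quad X_1n_1=\sigma_1+O(\zeta\sigma_1)+O(1),\quad X_1n_2=O(\zeta\sigma_1)+O(1),\label{Eq:Xn}\\
X_1\sigma_2=\frac{n_1}{n_3^2}\big((1-n_1^2)\sigma_2^2-n_2^2\sigma_1\sigma_2\big)+O(\zeta\sigma_2^2)+O(\zeta\sigma_1\sigma_2)+O(\sigma_1)+O(\sigma_2),\label{Eq:Cod}
\end{gather}
and the same formulas with the indices $1$ and $2$ exchanged. Equation \eqref{Eq:Cod} is the Codazzi equation. In these formulas, each $O(\cdot)$ stands for the indicated monomial times a function of $(x,n)$ that is holomorphic near $\{\zeta=0,\ n_3\ne0\}$.

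\begin{lemma}\label{L:roots}
Near a point with $\zeta=0$ and $n_1n_2n_3(1-n_1^2)(1-n_2^2)\neq0$, one of $\sigma_1,\sigma_2$ equals a fixed holomorphic function of $(x,n)$. In particular, $S$ is algebraic over $\C(x,n)$ also when $d=5$.
\end{lemma}

\begin{proof}
Let $\hat\sigma_i=\zeta\sigma_i$, and eliminate $\hat\sigma_2$ by \eqref{Eq:H}. Then $\zeta X_1\hat\sigma_1$ and $\zeta X_2\hat\sigma_1$ are quadratic polynomials in $\hat\sigma_1$, with coefficients holomorphic in $(x,n)$. Their compatibility condition $\mathcal C(\hat\sigma_1)=0$ is a polynomial of degree at most three, again with holomorphic coefficients.

Its cubic coefficient is the compatibility condition of the system $H=0$, $\tr(SP)=0$, with $P$ frozen to a constant form. That system has solutions with any general normal and $S\neq0$. They are the minimal surfaces $\mathbf w(\xi)+\mathbf w(\xi')$, where
$$\mathbf w=\int\frac{\mathbf m}{P(\mathbf m)}\,d\xi,\qquad \mathbf m=(1-\xi^2,\ i(1+\xi^2),\ 2\xi).$$
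So the cubic coefficient vanishes identically.

At $\zeta=0$, put $\vartheta=g_1\hat\sigma_1/n_3$, and let $\partial_i=X_i/\sigma_i$, which act as $\partial/\partial n_i$. Equations \eqref{Eq:Xn} and \eqref{Eq:Cod} reduce to
$$\partial_2\vartheta=\vartheta\,\mathcal A,\qquad \partial_1\vartheta=(\vartheta-1)\mathcal B,\qquad
\mathcal A=\frac{2n_2}{n_3^2}-\frac{2n_2}{1-n_2^2},\qquad \mathcal B=\frac{2n_1}{n_3^2}-\frac{2n_1}{1-n_1^2}.$$
Since $\partial_1\mathcal A=\partial_2\mathcal B$, at $\zeta=0$ the polynomial $\mathcal C$ is a nonzero multiple of
$$\hat\sigma_1\hat\sigma_2\,(\partial_2\mathcal B-\mathcal A\mathcal B)=\hat\sigma_1\hat\sigma_2\,\frac{4n_1n_2}{n_3^2(1-n_1^2)(1-n_2^2)} .$$
So $\mathcal C$ is quadratic with two simple holomorphic roots. On one of them $\hat\sigma_1=O(\zeta)$, and on the other $\hat\sigma_2=O(\zeta)$.
\end{proof}

\subsection{End of the proof}

Up to exchanging the indices $1$ and $2$, one of the following six cases occurs on $D$. If $d=5$, it is the first. In the other five, $d=4$ and the general fiber of $D$ is the indicated curve of $\mathbb P^2$. We then expand in powers of $\zeta$, with coefficients depending on a point of $\F$ and on one parameter along that curve.

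\case{Case 1: $n$ is finite and $n_1n_2n_3(1-n_1^2)(1-n_2^2)\ne0$.}
By Lemma \ref{L:roots} we may assume that $\sigma_1$ is holomorphic in $(x,n)$. At $\zeta=0$, the field $\zeta X_2$ is $n_3^3(1-n_1^2)^{-1}\partial/\partial n_2$. So $D$ contains arcs of the circles on which $x$ and $n_1$ are constant.

The terms of order $1/\zeta$ in the equation for $X_2\sigma_1$ give a linear differential equation for $\sigma_1$ along such a circle. Its coefficients are holomorphic where $n_3\neq0$. Hence $\sigma_1$ continues holomorphically to the two points of the circle with $n_2=0$.

Now insert $g_2\sigma_2=n_3/\zeta+r-g_1\sigma_1$ in \eqref{Eq:Cod}, and note that $X_1r$ and $X_1\sigma_1$ are bounded. The terms of order $1/\zeta$ express $2n_1n_3r/g_2$ as a function of $(x,n,\sigma_1)$ that is holomorphic where $n_3\ne0$. So $r$ is holomorphic at the two points with $n_2=0$. As $P(n)=0$ there, this contradicts \eqref{Eq:Z}.

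\case{Case 2: $n_1^2=1$.}
Here $|X_1|^2\asymp\zeta^\gamma$ with $\gamma>0$. It is not identically zero, because $P_T$ has no isotropic null vector on $\Sigma$. Differentiating the expansion of $n_1$ and using \eqref{Eq:Xn} gives $\sigma_1=o(1/\zeta)$. So $g_2\sigma_2\approx n_3/\zeta$ and $\sigma_2\asymp\zeta^{-1-\gamma}$. Therefore
$$X_1\log\sigma_2\approx(1+\gamma)\,n_1n_3/\zeta .$$

The exact coefficient of $\sigma_2^2$ in \eqref{Eq:Cod} is divisible by $|X_1|^2$. To see this, note that it is minus the $X_2$-component of the derivative of $X_1$ as $n$ moves in the direction of $SX_2/\sigma_2$, which is orthogonal to $X_1$. Where $|X_1|^2=0$, this is the direction of $X_1$ itself. Along the line $n+tX_1$, the vector $X_1$ remains an isotropic tangent null vector of $P$, so its direction does not change.

Thus \eqref{Eq:Cod} gives $X_1\log\sigma_2\approx n_1g_2\sigma_2\approx n_1n_3/\zeta$. So $\gamma=0$, a contradiction.

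\case{Case 3: $n_1\approx\phi\,\zeta^\gamma$ with $0<\gamma<1$.}
Take $n_2$ as the parameter. By \eqref{Eq:Xn},
$$\sigma_1=-(\gamma+o(1))\,n_1^2n_3/\zeta+O(1),\qquad \sigma_2\approx n_3^3/\zeta .$$
The relation $X_2n_1=O(1)$ then shows that $\phi\,n_3^\gamma$ does not depend on $n_2$. Also $r\asymp1/n_1$.

Put $\rho=\zeta g_2\sigma_2/n_3=1+\zeta(r-g_1\sigma_1)/n_3$. We compute $X_1\log\rho$ from each of these two expressions, using \eqref{Eq:Cod} for the first. The results are
$$n_1r+2n_1\sigma_1(n_3^{-2}-1)+\mathcal H\qquad\text{and}\qquad -(1-\gamma)n_1r+2\gamma n_1\sigma_1 ,$$
up to terms $o(1+|n_1\sigma_1|)$. Here $\mathcal H$ is a function of $n_2$ that is holomorphic where $n_3\ne0$. So, to this accuracy,
$$(2-\gamma)\,n_1r=2n_1\sigma_1\,(1+\gamma-n_3^{-2})-\mathcal H .$$
For $\gamma<1/3$ the right side is unbounded and the left side is bounded. For $\gamma\ge1/3$ the limit of the right side is holomorphic at $n_2=0$. The limit of the left side has a pole there, since $hq\ne0$ at $n=\pm e_3$ by \eqref{Eq:Z}. Both are contradictions.

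\case{Case 4: $n_1=O(\zeta)$.}
Use the coordinate system with $\nabla v\parallel e_1$, and take $w$ as the parameter. Then $b=O(E)$. Put $\Theta=fE_v/E$ and $\kappa=Ew_z$. In the limit on $D$ we have $\nu=1+A/w^2$ and $\pi=1-\Theta(1-w)/w$, and (II) gives
$$\kappa=\frac{(w^2+A)(w+A)}{2A}\Big(\frac1\pi-2\Big),$$
with $\kappa\to\infty$ if $\pi\to0$.

Suppose that $\kappa\to0$. Then $E\partial_z$, divided by a local equation of $D$, is regular and transversal to $D$. The field $\partial_v$ is regular and tangent to $D$. This contradicts \eqref{Eq:nocross}.

So $\kappa\not\to0$, and (I) shows that $c=\pi/\nu-\Theta$ does not depend on $w$. With $L=w+c(1-w)$ we obtain
$$\Theta=\frac{wL}{w+A}-c,\qquad \pi=\frac{(w^2+A)L}{w(w+A)},\qquad \kappa=\frac{w+A}{2A}\Big(\frac{w(w+A)}{L}-2(w^2+A)\Big).$$
Let $B$ be the limit of $fw_v$. The identities $w_v=(E_v)_z$ and $(w_z)_v=(w_v)_z$ give
$$B=(w-1)\Theta+\kappa\,\partial_w\Theta,\qquad f\partial_v\kappa+B\,\partial_w\kappa-\Theta\kappa-\kappa\,\partial_wB=0 ,$$
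where the derivatives are partial derivatives on $D$. We evaluate the last identity at $w=-A$. There $\kappa=0$, and $f\partial_v\kappa=-A\,\partial_w\kappa$ by \eqref{Eq:fA}.
\begin{itemize}
\item If $L\ne0$ at $w=-A$, then $\partial_w\kappa=-(1+A)$, $\Theta\kappa=-AL\,\partial_w\kappa$ and $B=\frac32A-AL$. The left side equals $\frac12A\,\partial_w\kappa\neq0$.
\item If $L=0$ at $w=-A$, then $\Theta=(w-A)/(1+A)$, and at that point $\partial_w\kappa=-\frac32(1+A)$ and $B=2A$. The left side equals $A\,\partial_w\kappa\ne0$.
\end{itemize}
Both are contradictions.

\case{Case 5: $n_3=0$.}
Let $n_3\asymp\zeta^\gamma$; if $n_3\equiv0$, the terms containing $n_3$ below are absent. Let $T'=e_3^\top$ and $T=e_3\times n$, and write $S_{TT},S_{TT'},S_{T'T'}$ for the components of $S$.

By \eqref{Eq:PF}, equation (A) gives $S_{TT}=o(|S|)$. Since $T\zeta=O(\zeta)$, differentiating the expansion of $n_3$ along $T$ gives $S_{TT'}=O(1)+o(|S|)$. Differentiating it along $T'$ gives
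$$S_{T'T'}+\partial_n\log|\nabla\delta|=\gamma n_3/\zeta+o(1+|S|+|n_3/\zeta|).$$
Comparing with \eqref{Eq:H}, we get
$$(\gamma-1)\,n_3/\zeta=\partial_n\log|\nabla\delta|+r+o(1+|n_3/\zeta|).$$
This is impossible for $\gamma<1$. For $\gamma\ge1$ it says that \eqref{Eq:K} holds for all $N\perp\nabla\delta$. But \eqref{Eq:K2} singles out one such direction, a contradiction.

\case{Case 6: $|N|^2=0$.}
Use Cartesian coordinates and write the leaves as graphs $x_3=\varphi(x_1,x_2)$, with $N=\nabla(x_3-\varphi)$. The Hessian $W$ is then a $2\times2$ block. Let $|N|^2\asymp\zeta^\gamma$, $\gamma>0$.

Differentiating this expansion along the graph gives $WN=o(1/\zeta)+o(|W|)$. The projection of $N$ to the $(x_1,x_2)$-plane is not isotropic, so $W=O(\tr W)+o(1/\zeta)$. Since $P(N)\ne0$ on $D$, \eqref{Eq:B'} now gives $W=O(1/\zeta)$, and hence $WN=o(1/\zeta)$.

The field $X=N-|N|^2\partial/\partial x_3$ is tangent to the graph, and $XN=WN$. By \eqref{Eq:A'},
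$$X\log|N|^2=2\la WN,N\ra/|N|^2=o(1/\zeta).$$
On the other hand, the expansion of $|N|^2$ gives $X\log|N|^2\approx\gamma\la N,e_3\ra/\zeta$, and $\la N,e_3\ra\ne0$ on $D$. This is a contradiction.

\medskip
No value of $d$ is possible. This proves Theorem \ref{T:local}. Together with Propositions \ref{P:PDE}--\ref{P:zero}, it proves Theorem \ref{T:main}.\hfill$\square$

\section{Particular examples and consequences}\label{S:ex}

The following statement extends the theorem of \cite{GNMa} from ellipsoids to all shapes.

\begin{corollary}
A homogeneous smooth strongly convex body preserves volume if and only if it is a solid of revolution or its three moments of inertia are equal.
\end{corollary}

\begin{proof}
A homogeneous ellipsoid with semi-axes $a_j$ has $\I_j=\frac15(a_1^2+a_2^2+a_3^2-a_j^2)$. So it is of type $(iii)$ or $(iv)$ only if it is a ball.
\end{proof}

The hamiltonization of the Chaplygin ball \cite{BM01} uses a change of time and a Poisson bracket of rank four on $S^2\times\R^3$ with one Casimir. Theorem \ref{T:main} limits this mechanism without any assumption on the form of the bracket or of the hamiltonian.

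\begin{corollary}
Let $\mathrm g=0$. Suppose that a smooth positive multiple of the vector field \eqref{Eq:motion} is hamiltonian for a Poisson bracket of rank four that has a Casimir without critical points. Then the body is of one of the types $(i)$--$(iv)$.
\end{corollary}

\begin{proof}
The Liouville volume of the symplectic leaves and the differential of the Casimir define a volume preserved by the rescaled field. So \eqref{Eq:motion} preserves a smooth volume $e^{\varphi}d\gamma\,d\Omega$. The part of Liouville's equation that is linear in $\Omega$ shows that $e^{\varphi(\gamma,0)}$ is also an invariant density, as observed in \cite{FGM}. Now apply Theorem \ref{T:main}.
\end{proof}

\begin{remark}
With gravity, a nonholonomic system may have an invariant density that depends on the velocities while having none that depends on the configuration alone; an example is given in \cite{GNMa2}. Theorem \ref{T:main} makes no claim about such densities for a fixed $\mathrm g\ne0$.
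\end{remark}

\end{document}
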